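\documentclass[aps,prl,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\ex}{\mathrm{e}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Existence of solutions for equivariant localization in supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We determine exactly which fixed point data in the localization formula of $4d$ minimal gauged supergravity come from smooth, real, asymptotically locally $AdS$ solutions. A four-manifold with a given R-symmetry vector carries a supersymmetric solution if and only if it is built from a ball, a disc bundle or $T^2\times D^2$ by attaching two-handles whose weights obey one inequality. Solutions therefore exist with arbitrarily many nuts of both chiralities, but never with two bolts or two boundaries. Applications include an existence criterion for toric instantons, smooth fillings of Seifert manifolds, and fillings of squashed three-spheres with arbitrarily negative action.
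\end{abstract}

\maketitle

\section{Introduction}

The idea that the action of a gravitational instanton is carried by the fixed points of a Killing vector goes back to \cite{GH}. For supersymmetric solutions it took a sharp form in \cite{BPS}, which Benetti Genolini, Gauntlett and Sparks \cite{BGS} traced to equivariantly closed forms built from the Killing spinor. Their method now covers matter couplings \cite{matter}, higher derivatives \cite{higher}, and ten and eleven dimensions \cite{ten,odd}, and the forms have a general origin in superspace \cite{super}. These results give the action of a solution provided that there is one. They do not say which fixed point data belong to a solution, and this is posed as an open problem in \cite{toric,review}. In this letter we solve it for the first theory treated in \cite{BGS}, namely $4d$, $\mathcal{N}=2$ minimal gauged supergravity.

Let $M$ be a compact, connected, oriented four-manifold with non-empty boundary. By a \emph{solution} on $M$ we mean a smooth supersymmetric solution in its interior, with a conformally compact Riemannian metric, a real field strength $F$ that is smooth up to $\partial M$, and a spin$^c$ Killing spinor $\epsilon$. As in \cite{BGS}, the R-symmetry vector $\xi$ is taken to be nowhere zero on $\partial M$. Its zeros are isolated nuts, with weights $\epsilon_1,\epsilon_2$, and closed surfaces $\Sigma$, called bolts. At each of them $\epsilon$ has a definite chirality $\pm$, and the renormalized action is \cite{BPS,BGS}
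\begin{align}\label{Iold}
I=\bigg\{\sum_{\mathrm{nuts}_\pm}\mp\frac{(\epsilon_1\mp\epsilon_2)^2}{4\epsilon_1\epsilon_2}+\sum_{\mathrm{bolts}_\pm}\Big(1-\mathsf{g}\mp\frac{p}{4}\Big)\bigg\}\frac{\pi}{2G_4}\,,
\end{align}
where $\mathsf g$ is the genus of a bolt and $p$ is the degree of its normal bundle.

To describe the pairs $(M,\xi)$ that occur, we call a \emph{core} any of the following, with either orientation:
\begin{enumerate}
\item[(i)] a ball in $\R^2\oplus\R^2$, with $\xi=a\,\partial_{\varphi_1}+b\,\partial_{\varphi_2}$ and $a,b>0$;
\item[(ii)] a disc bundle of any degree $p$ over a closed oriented surface of any genus $\mathsf g$, with $\xi$ rotating the fibres;
\item[(iii)] $T^2\times D^2$, with $\xi$ a constant combination of the three angular vector fields, non-zero along $T^2$.
\end{enumerate}
A \emph{handle} of weights $(a,b)$ is $D^2\times D^2$ with $\xi=a\,\partial_{\varphi_1}+b\,\partial_{\varphi_2}$. It is attached by a $\xi$-preserving embedding of $D^2\times\partial D^2$ into the boundary, and so along a closed orbit of period $2\pi/b$. We call it \emph{admissible} if
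\begin{align}\label{adm}
a>b>0\,.
\end{align}
Our main result is the following.

\emph{There is a solution on $M$ with R-symmetry vector $\xi$ if and only if $(M,\xi)$ is obtained from a single core by successively attaching admissible handles. Every such decomposition is realized by a solution, with either chirality at the bolt in case (ii), whose action is}
\begin{align}\label{Inew}
I=\bigg\{I_{\mathrm{core}}-\sum_{\mathrm{handles}}\frac{(a_i-b_i)^2}{4a_ib_i}\bigg\}\frac{\pi}{2G_4}\,,\qquad
I_{\mathrm{core}}=\frac{(a+b)^2}{4ab}\,,\quad 1-\mathsf g\mp\frac p4\,,\quad 0
\end{align}
\emph{in cases (i), (ii), (iii) respectively. No other fixed point data occur in \eqref{Iold}.}

Here we prescribe exactly the data that enter \eqref{Iold}. The boundary metric is an output of the construction.

The closest earlier existence results are of two kinds. There are explicit families with one bolt or at most two nuts \cite{MPS,TW,CFM}. There is also the self-dual sector, where the equations reduce to the Toda equation. This contains the solutions on the ball in \cite{FLMS} and the toric multi-nut metrics of \cite{CP,CS}, and recent existence and classification theorems for it are given in \cite{LL,ALR}. We assume neither self-duality nor any symmetry besides $\xi$. Necessity will follow from the gradient flow of a spinor bilinear, and sufficiency from a gluing construction for the full BPS equations.

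\section{4d minimal gauged supergravity}

The Killing spinor equation is
\begin{align}\label{KSE}
\Big(\nabla_\mu-\ii A_\mu+\tfrac12\gamma_\mu+\tfrac{\ii}{4}F_{\nu\rho}\gamma^{\nu\rho}\gamma_\mu\Big)\epsilon=0\,,
\end{align}
and we use the real bilinears
\begin{align}
S\equiv\bar\epsilon\epsilon\,,\quad P\equiv\bar\epsilon\gamma_5\epsilon\,,\quad K\equiv\bar\epsilon\gamma_{(1)}\epsilon\,,\quad \xi^\flat\equiv-\ii\bar\epsilon\gamma_{(1)}\gamma_5\epsilon\,.
\end{align}
Since $\epsilon$ is parallel for a connection, $S>0$ everywhere. The one-form $K$ is closed and orthogonal to $\xi$, with $\|K\|^2=\|\xi\|^2=S^2-P^2$, and $2S=|\epsilon_1\mp\epsilon_2|$ at a nut$_\pm$ \cite{BPS}. We write $K=-\diff r$. The function $r$ may be only locally defined, but the vector field $\nabla r$ is global and commutes with $\xi$. Contracting \eqref{KSE} with $\gamma^\mu$ removes $F$, and gives
\begin{align}\label{lapr}
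\nabla^2r=4S>0\,.
\end{align}
The metric $g/(1+\|\xi\|^2)$ is smooth on $M$ and $\xi$-invariant, so the flow of $\xi$ is dense in a torus $\mathbb T$. Below, ``invariant'' refers to $\mathbb T$, and a form is \emph{basic} if it is invariant and annihilated by $\xi\lrcorner$.

We rely on the local classification in \cite{DGST,BPS}. Where $\xi\neq0$ put $V_\pm\equiv1/(S\pm P)$ and $\eta\equiv\xi^\flat/\|\xi\|^2$. There is then an invariant local complex coordinate $z=x+\ii y$ such that
\begin{align}
\diff s^2&=\frac{\eta^2}{V_+V_-}+V_+V_-\,h\,,\qquad h\equiv\diff r^2+\ex^u|\diff z|^2\,,\qquad
A=P\eta-\tfrac14(\partial_xu\,\diff y-\partial_yu\,\diff x)\,,\label{local}\\
\diff\eta&=*_h\big[V_-\diff V_+-V_+\diff V_-+2V_+V_-(V_+-V_-)\diff r\big]\,,\label{deta}
\end{align}
with orientation $\diff r\wedge\diff x\wedge\diff y$ and $u'=2(V_++V_-)$. A prime denotes $\partial_r$. Writing $V\equiv V_+$ and $\Delta\equiv\partial_x^2+\partial_y^2$, the pair $\Psi\equiv(u,V)$ obeys
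\begin{align}\label{BPS}
\ex^{-u}\Delta u+u''+u'^2-6Vu'+12V^2&=0\,,\nonumber\\
\ex^{-u}\Delta V+V''+6VV'+4V^3&=0\,.
\end{align}
Conversely, a solution of \eqref{BPS} with $V_\pm>0$ makes the right hand side of \eqref{deta} closed, and gives a local supersymmetric solution with these bilinears. These are equations (3.17)--(3.28) of \cite{BPS}, with $r=1/y_{\mathrm{there}}$, $z=2z_{\mathrm{there}}$ and $\ex^u=r^4\ex^{W_{\mathrm{there}}}$.

The system is covariant under holomorphic changes of $z$. Differentiating the first equation shows that $V_-$ also obeys the second, so there is a \emph{mirror} symmetry $z\mapsto\bar z$, $V_+\leftrightarrow V_-$. This preserves the metric and $\xi$, and reverses the orientation. There is also the $PSL(2,\R)$ action on $r$ found in Lorentzian signature in \cite{CCKM}. Explicitly, substitution shows that \eqref{BPS} keeps its form under
\begin{align}
(r,z)&=(\lambda\tilde r+c,\,\mu\tilde z)\,,& \tilde u&=u+2\log(\mu/\lambda)\,,& \tilde V&=\lambda V\,,\label{affine}\\
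R&=-1/r\,,& \hat u&=u-4\log r\,,& V_\pm&=-R+R^2\hat V_\pm\,.\label{invert}
\end{align}

We need three facts about regularity. The first concerns the boundary. In the variables \eqref{invert}
\begin{align}
\diff s^2=\frac1{R^2}\Big(\frac{\eta^2}{\mathcal W}+\mathcal W\,\hat h\Big)\,,\qquad \hat h\equiv\diff R^2+\ex^{\hat u}|\diff z|^2\,,\qquad\mathcal W\equiv(1-R\hat V_+)(1-R\hat V_-)\,.
\end{align}
If $(\hat u,\hat V)$ is smooth at $R=0$, then so are $P=(\hat V_--\hat V_+)/2\mathcal W$ and the two-form \eqref{deta}. Thus $R=0$ is a conformal boundary of the required kind, although it is an ordinary hypersurface for \eqref{BPS}.

The second concerns a bolt, which we may take to have positive chirality by using the mirror symmetry. Suppose that on $\Sigma\times[0,r_0)$
\begin{align}\label{boltform}
u=\log r+v\,,\qquad V=V_0+rf\,,
\end{align}
with $V_0>0$ constant and $v,f$ smooth. Then \eqref{BPS} becomes
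\begin{align}\label{boltBPS}
\ex^{-v}\Delta v+rv''+2v'+rv'^2-6V(1+rv')+12rV^2&=0\,,\nonumber\\
\ex^{-v}\Delta f+rf''+2f'+6V(f+rf')+4V^3&=0\,.
\end{align}
The two-form \eqref{deta} is smooth in $(r,z)$. By the first equation it restricts at $r=0$ to $\frac12(\ex^vf+V_0\Delta v)\,\diff x\wedge\diff y$, so
\begin{align}\label{degree}
\int_\Sigma\diff\eta=\frac12\int_\Sigma\ex^vf\,\diff x\wedge\diff y-4\pi V_0(1-\mathsf g)\,.
\end{align}
When this is $2\pi V_0$ times an integer, $\eta/V_0$ may be taken to be a connection on a circle bundle. Since $2rV_+V_-=V_0+O(r)$, the metric and $F$ are then smooth on the associated disc bundle, with radial coordinate $\sqrt{2r}$, and $\xi$ has weight $1/V_0$.

The third fact is that the spinor needs no separate check once $g$ and $F$ extend smoothly over the zeros of $\xi$. Away from the zeros, $\epsilon$ is fixed by its bilinears up to a phase. In a ball with a smooth potential for $F$, it is therefore a parallel section of the smooth connection \eqref{KSE}, twisted by a flat line bundle on the complement of the zeros. The holonomy of this line bundle is trivial, because that of a smooth connection around a shrinking loop tends to $1$. A parallel section extends smoothly across a submanifold of codimension at least two. The resulting local pairs $(A,\epsilon)$ differ by gauge transformations, and these define the spin$^c$ structure.

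\section{Topology of solutions}

In this section we prove necessity. We first show that $\nabla r$ points outwards near $\partial M$. Along a geodesic normal to the boundary, with length parameter $t$, equation \eqref{KSE} reads $(\nabla_t-\ii A_t)\epsilon=-\frac12\gamma_t\epsilon+O(\ex^{-2t})\epsilon$. Hence $\epsilon=O(\ex^{t/2})$, and its component with $\gamma_t=+1$ is $O(\ex^{-t/2})$. It follows that $\partial_tr=S+O(\ex^{-t})$, which is positive for large $t$ because $S\geq\|\xi\|\to\infty$. We cut $M$ off along an invariant hypersurface in this region.

At a zero of $\xi$ the Hessian $H$ of $r$ commutes with $\nabla\xi$, and $\|K\|=\|\xi\|$ gives $H^2=-(\nabla\xi)^2$. On a non-zero eigenspace of $H$ the map $\nabla \xi$ is thus a multiple of a complex structure. The eigenvalues of $H$ therefore come in equal pairs, and agree with the weights up to sign, just as for a moment map \cite{Frankel}. In addition \eqref{lapr} forces the trace to be positive. There are only three possibilities: a repelling nut with eigenvalues $(a,a,b,b)$, a repelling bolt, or a \emph{saddle} with eigenvalues $(a,a,-b,-b)$ and $a>b>0$. The two kinds of nut have $2S=a+b$ and $2S=a-b$. Comparing with $2S=|\epsilon_1\mp\epsilon_2|$ fixes their chiralities, and shows that they contribute $(a+b)^2/4ab$ and $-(a-b)^2/4ab$ to \eqref{Iold}.

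We next remove the saddles. Choose one with the largest $a$, and let $C$ be the component through it of the fixed set of the isometry $\exp(2\pi\xi/a)$. As $0<b/a<1$, this is a compact surface, tangent at the saddle to the positive eigenspace of $H$. The vector $\xi$ generates a circle action on $C$, and $\nabla r$ is tangent to $C$, orthogonal to the circles, and non-zero away from fixed points. So $C$ is either a disc reaching the boundary, or a sphere whose other pole is attracting within $C$. That pole would be a saddle of weights $(a',a)$ with $a'>a$, contrary to our choice. Hence $C$ is a disc.

Near $C$ the function $r$ is single-valued. Let $d$ be the distance from $C$. The derivative of $\log d$ along $\nabla r$ is bounded, and is close to $-b$ near the saddle. The derivative of $r$ is $\|\xi\|^2$, which is bounded below away from the saddle. So for large $c$ the function $\log d-cr$ strictly decreases along the flow near $C$. For small $\delta$ the region $\{d\leq\delta\,\ex^{cr}\}$ is then an admissible handle, and the flow enters it through its attaching region. Removing it and rounding the corner leaves a connected manifold with one saddle fewer, on whose boundary $\nabla r$ still points outwards. We repeat this until no saddles remain.

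Now follow any trajectory of $\nabla r$ backwards. Either it converges to a repelling nut or bolt, or it stays a positive distance from the zeros. In the second case consider the foliation spanned by $\xi$ and $\nabla r$, whose leaves are locally $z=\mathrm{constant}$. The transverse metric $\ex^u|\diff z|^2$ is preserved by $\xi$, while
\begin{align}\label{expand}
\nabla r\cdot\nabla u=\|\xi\|^2u'=4S\,.
\end{align}
The backward flow thus contracts it at a uniform exponential rate.

Take a small transverse disc through an accumulation point of the trajectory. The holonomy between two close returns, far enough apart in time, maps this disc into itself as a contraction. Its fixed point is a point $o$ fixed by $\exp(\tau\xi-t\nabla r)$ for some $\tau$ and some $t>0$. This map fixes the orbit $\mathbb T\cdot o$ pointwise and contracts transversally, so $\mathbb T\cdot o$ lies in the leaf $\Theta$ through $o$. Hence $\Theta$ is swept out by $\mathbb T\cdot o$ in time $t$. It is a compact orbit of $\R^2$, and so a torus. By \eqref{expand} it is repelling, and our backward trajectory converges to it.

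The manifold is therefore the disjoint union of the open basins of repelling nuts, bolts and tori. Being connected, it has exactly one of these, and the flow identifies it equivariantly with a tubular neighbourhood of that source. A nut or a bolt gives core (i) or (ii). On a torus $\xi$ acts by translations and has no zeros, so the normal bundle has degree zero by the fixed point formula. It then has an invariant flat connection, and $\xi$ is its horizontal lift plus a constant rotation. This is core (iii), and necessity follows, together with \eqref{Inew}.

\section{Model solutions}

Call a solution \emph{extendible} if $(\hat u,\hat V)$ continues as a smooth solution of \eqref{BPS} a little way into $R>0$, and if, up to the mirror symmetry, it has the form \eqref{boltform} at any bolt. In this section we give extendible solutions on all cores, a model for each admissible handle, and a family of necks. Locally these are all known geometries, but we need them in a particular form.

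\emph{Disc bundles.} These are the bolt solutions of \cite{MPS,TW}. Let $\diff s^2_\Sigma$ have constant curvature $\kappa$, and set
\begin{align}
\ex^u|\diff z|^2=c_0\,\psi_+\psi_-\,\diff s^2_\Sigma\,,\quad V_\pm=\frac{\psi_\pm'}{2\psi_\pm}\,,\quad \psi_+=1+2r+c_+r^2\,,\quad\psi_-=r+c_-r^2\,.
\end{align}
Equations \eqref{BPS} reduce to $c_0(c_--1)=\kappa$. We have $V_0=1$, and \eqref{degree} equals $\frac12c_0(c_+-2c_-)\mathrm{Vol}(\Sigma)$. For any genus and degree, taking $c_0$ large gives $c_-$ close to $1$ and $c_+$ close to $2$. Then $V_\pm>0$ and the solution is extendible. Rescaling $\epsilon$ gives any weight, and the mirror symmetry gives the other chirality.

\emph{Balls and handles.} For $\hat V=0$ the system is the Toda equation, which we solve by the transformation of \cite{Ward}. The metrics belong to the family in \cite{CP}. Let $R(\rho,\zeta)$ satisfy $R_{\rho\rho}-R_\rho/\rho+R_{\zeta\zeta}=0$, and define $X$ by $\rho\,\diff X=R_\zeta\diff\rho-R_\rho\diff\zeta$. Then $\ex^{\hat u}=\rho^2$ is a solution, with complex coordinate $X+\ii Y$. Put
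\begin{align}
J\equiv R_\rho^2+R_\zeta^2\,,\qquad\mathcal D\equiv J-RR_\rho/\rho\,.
\end{align}
Using $\partial_R\hat u=2R_\rho/\rho J$ and $\partial_X\hat u=2R_\zeta/J$, we find $V_+=-R$, $V_-=-R\mathcal D/J$ and $\eta=\diff\tau+(\zeta-RR_\zeta/J)\diff Y$, where $\xi=\partial_\tau$. Then \eqref{local} becomes
\begin{align}\label{ward}
R^2\diff s^2&=\mathcal D\,(\diff\rho^2+\diff\zeta^2)+\frac{\theta_1^2+\theta_2^2}{\mathcal D}\,,\qquad A=\frac{\theta_2}{2\rho\mathcal D}\,,\nonumber\\
\theta_1&\equiv R_\zeta\diff\tau+(\zeta R_\zeta+\rho R_\rho-R)\diff Y\,,\qquad\theta_2\equiv R_\rho\diff\tau+(\zeta R_\rho-\rho R_\zeta)\diff Y\,.
\end{align}
With $d_c\equiv\sqrt{\rho^2+(\zeta-c)^2}$ we choose
\begin{align}
\text{ball:}\quad&R=\tfrac12(a+b)\,d_0+\tfrac12(a-b)\,\zeta-\frac1{a+b}\,,\label{ball}\\
\text{handle:}\quad&R=b\,\zeta+\tfrac12(a-b)(d_{-\ell}-d_\ell)\,,\qquad\ell\equiv\frac1{a(a-b)}\,.\label{handle}
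\end{align}
The physical region $R\leq0$ is bounded for the ball, and is $\zeta\leq0$ for the handle. It contains one point $(0,\zeta_0)$ where $R$ is not smooth, with $\zeta_0=0$ and $\zeta_0=-\ell$ respectively. Elsewhere in this region $R_\rho\geq0$ and $J>0$, using \eqref{adm} for the handle, so $V_\pm>0$ for $R<0$.

On the half-axes above and below $\zeta_0$ the function $R$ is linear, with slopes $\kappa_\pm$. Here $\kappa_+=a$, while $\kappa_-=-b$ for the ball and $\kappa_-=b$ for the handle. In both cases $R_0\equiv R(0,\zeta_0)=-1/(\kappa_+-\kappa_-)$. Define $2\pi$-periodic angles by
\begin{align}
\partial_{\varphi_\pm}=\kappa_\pm\partial_Y-(\kappa_\pm\zeta_0-R_0)\partial_\tau\,,\qquad\text{so that}\qquad\xi=\kappa_-\partial_{\varphi_+}-\kappa_+\partial_{\varphi_-}\,.
\end{align}
Near the corresponding half-axis
\begin{align}\label{axis}
\theta_1(\partial_{\varphi_\pm})=O(\rho^2)\,,\qquad\theta_2(\partial_{\varphi_\pm})=-\rho\mathcal D+O(\rho^3)\,.
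\end{align}
Each circle thus closes off with no conical singularity, and $A(\partial_{\varphi_\pm})=-\frac12$ there.

To include the point $(0,\zeta_0)$, set $\rho=s_+s_-$ and $\zeta-\zeta_0=\frac12(s_-^2-s_+^2)$, so that $d_{\zeta_0}=\frac12(s_+^2+s_-^2)$. The products of $d_{\zeta_0}$ with $J$, $R_\zeta$ and $R_\rho/\rho$ are smooth in $s_\pm^2$, and $2d_{\zeta_0}\mathcal D=1$ at the origin. It follows that all coefficients of the metric and of $A$ are smooth in $s_\pm^2$. Together with \eqref{axis}, this shows that the metric and $A+\frac12(\diff\varphi_++\diff\varphi_-)$ are smooth in the coordinates $s_\pm\ex^{\ii\varphi_\pm}$.

So \eqref{ball} is an extendible solution on core (i). The solution \eqref{handle} lives on $\{s_-^2-s_+^2\leq2\ell\}$, which is a handle of weights $(a,b)$ with its attaching region sent to infinity. For this solution
\begin{align}
X=b\log\rho+\tfrac12(a-b)\log\frac{d_{-\ell}+d_\ell-2\ell}{d_{-\ell}+d_\ell+2\ell}\,.
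\end{align}
Put $z=b\,\ex^{(X+\ii Y)/b}$. At large $d_0$ we have $(R,|z|)=(b\zeta,b\rho)$ up to relative corrections $O(1/d_0)$. Hence $(R,z)$ are coordinates at infinity, and in these coordinates
\begin{align}\label{handleend}
\hat u=2\log\frac{b\rho}{|z|}=O(1/d_0)\,,\qquad\hat V_\pm=O(1/d_0^2)\,,
\end{align}
with each derivative gaining a further power.

\emph{Necks.} For $-1<k\leq1$ let $m\equiv1+k(r-1)$, and let $\Lambda_k$ be the time-one flow of
\begin{align}\label{flow}
m\,\partial_r-x\,\partial_x-y\,\partial_y\,.
\end{align}
This is a map of the form \eqref{affine}, with $\lambda=\ex^k$ and $\mu=\ex^{-1}$. Where $m>0$ put $\sigma\equiv\log|z|+\int_1^r\diff r/m$, and define $\Psi_k$ by
\begin{align}\label{neck}
\ex^u=\frac{m^2W(\sigma)}{|z|^2}\,,\qquad V_\pm=\frac{k+q}{2m}\,,\qquad\frac{\diff W}{\diff\sigma}=2qW\,,\qquad q\equiv\Big(k^2+\frac{1-k^2}{\sqrt{1+W}}\Big)^{1/2}\,.
\end{align}
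We normalize $W\ex^{-2\sigma}\to1$ as $\sigma\to-\infty$. Then $W$ is analytic in $\ex^{2\sigma}$ and $k$, so $u$ is smooth at $z=0$, and $V_\pm>0$.

Since $V_\pm=u'/4$, the system \eqref{BPS} reduces to $\ex^{-u}\Delta u+u''+\frac14u'^2=0$. This becomes $2(1+1/W)\,\diff q/\diff\sigma+q^2-k^2=0$, which \eqref{neck} satisfies. By construction $\Psi_k$ is invariant under the flow of \eqref{flow}, acting as in \eqref{affine}. Locally these solutions are the supersymmetric hyperbolic black holes studied in \cite{HRZ,Nishioka}, and $k=0$ is the soliton of \cite{AR}. The solution $\Psi_1$ is hyperbolic space, with $\hat u=\hat V=0$.

We must continue $\Psi_k$ across $R=0$. Along $|z|=1$ the function $\chi\equiv\ex^{u/4}$ obeys
\begin{align}\label{chi}
\chi''=\frac{(1-k^2)\,m\chi}{4(m^2+\chi^4)^{3/2}}\,.
\end{align}
The same equation holds in the variable $R$ for $\hat\chi\equiv\chi/r$, with $m$ replaced by $m/r^2=(1-k)R^2-kR$. For $0\leq k\leq1$ the function $\chi$ is increasing and convex on $r\geq1$. It therefore grows at least linearly, and $\chi''=O(r^{-4})$. So $\hat\chi$ has a positive limit at $R=0$, and $\partial_R\hat\chi=r\chi'-\chi$ has a finite limit. The solution thus continues to $R>0$.

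By continuous dependence on $k$, there is a small $k_0>0$ such that this continuation exists uniformly for $-k_0\leq k\leq1$, with $rV_\pm>0$ for $-1\leq R\leq0$. For $k<0$ it passes through $m=0$, where \eqref{chi} is regular. We transport it to other values of $|z|$ by the flow of \eqref{flow}, and the result solves \eqref{BPS} by analyticity.

Finally, $\Psi_0$ has $\eta=\diff\tau$, and is a solution on $\R^2\times\mathbb C$ with coordinates $(\tau,r,z\ex^r)$. It is invariant under translations of $\R^2$ and rotations of $\mathbb C$. Dividing by a lattice of translations, combined with arbitrary rotations, gives an extendible solution on every core (iii).

\section{Attaching a handle}

Sufficiency now follows by induction from one statement: \emph{if $M$ carries an extendible solution $\Psi_M$, and $M'$ is obtained by attaching an admissible handle, then $M'$ carries an extendible solution, with the same data at the old fixed points and a saddle in the new handle.}

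Gluing at conformal infinity was used for Einstein metrics in \cite{MP}. Here $\Psi_M$ near a boundary orbit, and the model \eqref{handle} near its end, both approach $\Psi_1$. However, joining them directly requires rescaling $r$ in the handle by a large factor, which would rescale its weights. We undo this rescaling with a long neck on which $k<0$.

\emph{An approximate solution.} Near the attaching orbit, the return map of $\xi$ preserves $R$ and acts on $z$ as a holomorphic isometry, so we can choose $z$ to make it a rotation. A neighbourhood of the orbit is the mapping torus of this rotation, over a neighbourhood of $R=z=0$. Since the handle attaches equivariantly, the end of \eqref{handle}, or of its mirror image, is a mapping torus with the same rotation and period. We may therefore describe regions by their $(R,z)$ coordinates. We scale $z$ so that $\Psi_M$ has $\hat u=0$ on the orbit.

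The map $\Lambda_1$ is the dilation $(R,z)\mapsto\ex^{-1}(R,z)$. As $j\to\infty$, the pull-back of $\Psi_M$ by $\Lambda_1^j$ converges to $\Psi_1$. By \eqref{handleend}, so does the pull-back of the handle by $\Lambda_1^{-j}$.

For each large $n$ choose $k_1,\dots,k_N\in[-k_0,1]$, with the first $n$ and the last $n$ equal to $1$, such that
\begin{align}\label{balance}
|k_{j+1}-k_j|\leq\frac1n\,,\qquad\sum_{j=1}^Nk_j=0\,.
\end{align}
For instance, descend to $0$ and return in steps of $1/n$, and insert at $0$ sufficiently many copies of a suitable small negative number. Define charts $(r_j,z_j)$ by $(r,z)=\Lambda_{k_1}\circ\cdots\circ\Lambda_{k_j}(r_j,z_j)$, and identify $(r_N,z_N)$ with the coordinates on the end of the handle. By \eqref{balance} we have $r=r_N+\mathrm{constant}$, so the handle is not rescaled.

Let $Q$ be the box $\{-1\leq R\leq0,\ |z|\leq1\}$. Its copies $Q_j$ in the successive charts are nested. Fix a large $j_0$, independent of $n$. Replacing $Q_{N-j_0}\subset M$ by the corresponding compact part of the handle gives $M'$.

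We cover $M'$ by connected invariant open \emph{blocks}, each protruding slightly into $R>0$, where we regard $R$ as a coordinate on the universal cover of the projective line. Let $U$ be a small neighbourhood of the closure of $Q\setminus\Lambda_1(Q)$. It contains $Q\setminus\Lambda_k(Q)$ for all our $k$. The neck blocks are the copies of $U$ in the charts $j_0\leq j<N-j_0$. Two end blocks, independent of $n$, are small neighbourhoods of the remaining parts of $M$ and of the handle. Any sufficiently long composition of the $\Lambda_k$ moves $U$ into $\{R>-1/3,\ |z|<1/4\}$, which is disjoint from $U$. So each block meets a bounded number of others, with uniformly bounded transition maps.

Assign $\Psi_M$ to the first end block and to the blocks $j<n$. Assign the handle to the blocks $j>N-n$ and to the last end block, and $\Psi_{k_j}$ to each remaining block $j$. Since $\Psi_{k_{j+1}}$ takes the same form in charts $j$ and $j+1$, the assigned solutions differ on overlaps by $O(1/n)$, with all derivatives. A partition of unity joins them into a configuration $\Psi_{\mathrm{app}}$. Write $\mathcal E$ for the left hand sides of \eqref{BPS}, evaluated in the chart of each block, and in the variables \eqref{invert} near $R=0$. Then $\mathcal E(\Psi_{\mathrm{app}})=O(1/n)$ uniformly, and it vanishes on the end blocks.

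\emph{Function spaces.} Let $L$ be the linearization of $\mathcal E$ at $\Psi_{\mathrm{app}}$, acting on invariant perturbations $(\dot u,\dot V)$. It has the scalar principal part $\partial_r^2+\ex^{-u}\Delta$. Adding the square of $\xi$, which annihilates invariant functions, makes it elliptic in four dimensions. On each block we measure perturbations in the Sobolev space $W^{2,8}$ and errors in $L^8$. Two modifications are needed at the zeros of $\xi$.

Near a bolt we use the unknowns $(v,f)$ and the equations \eqref{boltBPS}. The operator $r\partial_r^2+2\partial_r$ is the Laplacian on radial functions on $\R^4$, with radius $2\sqrt r$. So \eqref{boltBPS} is a smooth elliptic system on $\Sigma\times\R^4$, and we use $SO(4)$-invariant functions there. We also append one scalar equation to $\mathcal E=0$, namely that \eqref{degree} keeps its value.

Near a nut, at distance $s$, the background is a smooth solution. On invariant functions
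\begin{align}
\partial_r=\|\xi\|^{-2}\,\nabla r\cdot\nabla\,,\qquad\ex^{-u}\Delta=\|\xi\|^{-2}\nabla^2-\partial_r^2-u'\partial_r\,,
\end{align}
and $\|\xi\|^2V_\pm=S\mp P$ are smooth. Take the unknowns to be $(\dot u,\|\xi\|^2\dot V)$, and multiply the two equations by $\|\xi\|^4$ and $\|\xi\|^6$. Then $L$ is elliptic on the cylinder $\R\times S^3$ with coordinate $\log s$, and its coefficients converge as $s\to0$. The limiting translation-invariant operator is an isomorphism $s^\nu W^{2,8}\to s^\nu L^8$ for all $\nu$ outside a discrete set \cite{LM}. We fix such a $\nu$, as large as we like, and use these weighted norms.

\emph{The linear problem.} We need only solve the equations on a neighbourhood of $M'$, and no boundary condition is imposed. This removes all obstructions, by the duality argument used for Runge approximation in \cite{Lax,Malgrange}.

In each block $U_j$ choose an invariant compact set $B_j$, such that the interiors of the $B_j$ cover $M'$. Choose also a non-empty invariant open set $O_j\subset U_j$ with closure in $R>0$. We make the same choices in all neck blocks. We claim that for every $\delta>0$ there is a bounded operator $\mathcal G_j$, taking errors $e$ supported in $B_j$ to perturbations compactly supported in $U_j$, with
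\begin{align}\label{runge}
\|L\mathcal G_je-e\|_{U_j\setminus O_j}\leq\delta\,\|e\|\,.
\end{align}

To prove this, note that $L$ has a right inverse in a small neighbourhood of each point. At a nut this follows from the isomorphism above, since $L$ is a small perturbation of its limit. Patch these inverses with cut-off functions, and average over the symmetry group. The result inverts $L$ up to a compact operator, because the commutators with the cut-offs are of first order and are supported away from the nuts. The scalar equation adds only a term of rank one.

Next, the image under $L$ of the compactly supported perturbations is dense in the space of errors on $U_j\setminus O_j$. Indeed, suppose a functional annihilates this image. It is given by a pair of functions $\omega$ vanishing on $O_j$, together with a number multiplying the scalar equation, if that is present. Testing away from the zeros of $\xi$ gives $L^*\omega=0$ there. Since $L^*$ has smooth coefficients and scalar elliptic principal part, $\omega$ is smooth, and it vanishes on a connected domain if it vanishes on an open subset \cite{Aronszajn}. The complement of the zeros in $U_j$ is connected, so $\omega=0$. Testing with $\dot f=1$, $\dot v=0$ near the bolt then shows that the number vanishes too.

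The compact remainder can thus be approximated within $\delta$ by a finite rank operator with values in the image of $L$. Subtracting preimages gives \eqref{runge}.

The norms of the $\mathcal G_j$ can be bounded independently of $j$ and $n$. On the end blocks $L$ does not depend on $n$. On a neck block its coefficients are within $O(1/n)$ of a fixed compact family, consisting of the linearizations at the $\Psi_k$ and at the two sequences of pull-backs that converge to $\Psi_1$. An operator satisfying \eqref{runge} with $\delta/2$ for one member of the family satisfies it with $\delta$ for all nearby coefficients. So finitely many operators suffice.

Let $\Omega$ be the union of the interiors of the $B_j$, with the closures of all the $O_j$ removed. This is an open neighbourhood of $M'$. As global norms we take the maximum of the norms over the blocks. Split an error on $\Omega$ by characteristic functions as $e=\sum_je_j$, with $e_j$ supported in $B_j$, and put $\mathcal Ge\equiv\sum_j\mathcal G_je_j$. Because the overlaps are bounded, we can fix $\delta$ so that
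\begin{align}
\|L\mathcal Ge-e\|_\Omega\leq\tfrac12\|e\|_\Omega\,,
\end{align}
with $\|\mathcal G\|$ bounded independently of $n$.

\emph{The exact solution.} The equations are quasilinear, and $W^{2,8}\subset C^1$ in dimension at most six. The non-linear remainder of $\mathcal E$ therefore has Lipschitz constant $O(\varrho)$ on a ball of small radius $\varrho$, uniformly in $n$. The positive weight $\nu$ only improves this estimate. For large $n$ the map
\begin{align}
e\ \longmapsto\ e-\mathcal E(\Psi_{\mathrm{app}}+\mathcal Ge)\big|_\Omega
\end{align}
is then a contraction on the ball of radius $4\|\mathcal E(\Psi_{\mathrm{app}})\|$. Its fixed point gives a solution $\Psi$ of \eqref{BPS} on $\Omega$, within $O(1/n)$ of $\Psi_{\mathrm{app}}$.

By elliptic regularity the correction is smooth away from the nuts, including at $R=0$, and $v,f$ are smooth in $r$. At a nut $(\dot u,\|\xi\|^2\dot V)=O(s^\nu)$, with all derivatives on the cylinder. The functions $rV_\pm$ of the model solutions have a uniform positive lower bound on the physical part of the neck blocks, and the end blocks are fixed. Hence $V_\pm>0$ still holds for large $n$.

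It remains to find $\eta$. Choose an invariant one-form $\eta_0$ on the complement of the zeros, with $\eta_0(\xi)=1$, which agrees near each zero with the $\eta$ of $\Psi_M$ or of the handle. Let $\Xi$ be the right hand side of \eqref{deta} for $\Psi$, minus $\diff\eta_0$. This is a closed basic two-form on $M'$, and it vanishes to high order at the nuts.

On each handle, and on a core (i), the radial Poincar\'e lemma gives a basic primitive of $\Xi$ that vanishes to high order at the nut. On a core (ii) there is a basic primitive because \eqref{degree} is unchanged. On a core (iii) there is one because the core retracts equivariantly onto $T^2$, where basic two-forms vanish. On the solid torus where a handle is attached, two primitives differ by a closed basic one-form. This has no period around the central orbit, so it is the differential of an invariant function. The primitives can therefore be patched, giving $\Xi=\diff\beta$ with $\beta$ basic. We set $\eta=\eta_0+\beta$.

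Now \eqref{local} is a solution away from the nuts, and is regular at the bolt and at the boundary. At a nut $g$ and $F$ differ from smooth fields by terms that vanish to high order, so for large $\nu$ they are of class $C^3$. The Einstein--Maxwell equations make them smooth in harmonic coordinates. This change of coordinates preserves the weights, the chirality and the equivariant diffeomorphism type. The spinor extends as explained earlier. We have obtained an extendible solution on $M'$, which completes the proof.

\section{Examples}

Some consequences are immediate. A solution has at most one bolt. Each core has connected boundary, and attaching a two-handle preserves this, so there are no wormholes among these solutions. For a linear action on the ball the nut must be the core. Its action is $(|\epsilon_1|+|\epsilon_2|)^2/4|\epsilon_1\epsilon_2|$ in units of $\pi/2G_4$, and the other chirality in \eqref{Iold} never occurs. This extends the result of \cite{FLMS} beyond self-dual solutions.

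Next consider the smooth, simply connected toric manifolds of \cite{toric}, with edge vectors $\vec v_0,\dots,\vec v_{d+1}$, and take $\xi$ to have irrational slope. The weight along the $i$th edge has modulus $w_i\equiv|\det(\vec v_i,\vec\xi\,)|$. We find that \emph{a solution exists if and only if}
\begin{align}\label{valley}
w_i<\max(w_{i-1},w_{i+1})\,,\qquad i=1,\dots,d\,.
\end{align}
Indeed, adjacent weights are distinct, and at any nut the direction of larger weight is repelling. If \eqref{valley} fails, both poles of the $i$th sphere are repelling along it. This is impossible, since $\nabla r$ is tangent to the sphere, orthogonal to $\xi$, and has no other zero there. If \eqref{valley} holds, the $w_i$ first decrease and then increase. We take as the core a nut on the edge of least weight, and the other nuts are admissible handles.

The flow along the edge of least weight must start at a nut, and this cannot be a saddle. So these are the only choices of core, and at most two of the $2^{d+1}$ assignments of chirality are realized. If every compact sphere has self-intersection of modulus at least $2$, then $w_{i-1}+w_{i+1}\geq2w_i$ and \eqref{valley} always holds. In particular, solutions exist on the minimal resolution of every cyclic quotient singularity, including the filling of $L(3,2)$ considered in \cite{BPS,toric}.

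As a second application, blow up the centre of a ball with weights $a<b$. The result is a ball with weights $(a,b-a)$ together with an admissible handle of weights $(b,b-a)$, and
\begin{align}
\frac{b^2}{4a(b-a)}-\frac{a^2}{4b(b-a)}=\frac{(a+b)^2}{4ab}-\frac14\,.
\end{align}
If $a/b$ is irrational we can blow up the new core indefinitely. Thus for every $l\geq0$ there is a solution on the $l$-fold blow-up of the ball, with boundary $S^3$, boundary vector $\xi=a\,\partial_{\varphi_1}+b\,\partial_{\varphi_2}$, and action
\begin{align}\label{blowup}
I=\bigg\{\frac{(a+b)^2}{4ab}-\frac l4\bigg\}\frac{\pi}{2G_4}\,.
\end{align}
The action is therefore unbounded below at fixed $(\partial M,\xi)$. The boundary metrics may depend on $l$.

Finally, let $\xi$ generate an effective circle action of period $2\pi$, without fixed points, on a closed oriented connected three-manifold. Let the exceptional fibres have orders $\alpha_i$. Consider a fibre of order $\alpha$ and normal weight $\beta$ mod $\alpha$, with $0<\beta<\alpha$. It can be produced by an admissible handle in exactly two ways, with weights $(\alpha,\beta)$ or $(\alpha,\alpha-\beta)$ and opposite chiralities. Undoing the handle leaves a fibre of order $\beta$ or $\alpha-\beta$. By induction there are $\beta+(\alpha-\beta)=\alpha$ chains of handles leading down to a regular fibre.

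Undoing all the chains leaves a circle bundle, which bounds a core (ii). So every such Seifert manifold bounds a smooth solution. If the base has genus at least $2$ no other core is possible, since handles do not change this genus. There are then exactly $\prod_i\alpha_i$ decompositions, each realized with both chiralities of the bolt.

\section{Discussion}

For real solutions of minimal gauged supergravity, the proviso that a solution exists can now be replaced by the inequality \eqref{adm}. The existence half of our result also applies to any theory that truncates to the minimal one. The obstructions use the positivity of $S$ and the absence of zeros of $\xi$ on the boundary. They do not constrain complex saddles, and we have not treated orbifolds or general matter couplings.

We have not solved the Dirichlet problem for a prescribed boundary metric. The field theory partition function depends on the boundary geometry only through its transversely holomorphic foliation \cite{CDFK}, so \eqref{blowup} raises the question of which of these solutions contribute to it. A global uplift to eleven dimensions imposes further quantization conditions \cite{MPS,TW}, and it would be interesting to apply them to the complete list found here.

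The gluing argument used little besides ellipticity, unique continuation and a family of necks. It is natural to ask whether similar ingredients are available for the Romans theory and the other settings of \cite{BGS}.

\end{document}
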